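\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prym}{\mathrm{Pr}}

\begin{document}

\title[Prym varieties at the Weil bound]{Prym varieties and cubic threefolds\\ at the Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every odd characteristic, supersingular Prym varieties are shown to exist in every sufficiently large dimension. In these dimensions the bounds of Perret and Weil are therefore attained over suitable finite fields. In dimension five, an explicit family of cubic threefolds gives, over every large finite field of odd characteristic, a Prym variety whose Frobenius trace is within $60$ of the Weil--Serre bound. The bound itself is attained for a set of primes of density $3/8$, and for all large square fields of characteristic at least $5$.
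\end{abstract}

\maketitle

\section{Introduction}

In the 1980's, Serre determined the maximal number of points of a curve of genus $2$ over any finite field $\FF_q$. He asked whether, in any fixed genus, this maximum stays at a bounded distance from Weil's bound as $q$ varies \cite{Serre}. A related question is whether Weil's bound is attained, in a given genus, over some field of a given characteristic. This amounts to the existence of a supersingular curve of that genus.

Both questions make sense for Prym varieties. Let $q$ be a power of an odd prime $p$, and put $m=[2\sqrt q]$. Let $C'\to C$ be an \'etale double cover of smooth, projective, geometrically connected curves over $\FF_q$, with $C$ of genus $g\geq 2$. Its Prym variety $P$ has dimension $g-1$, and minus the trace of Frobenius on $P$ is
\[
M_1(P)=\#C'(\FF_q)-\#C(\FF_q).
\]

\begin{thm}[Perret \cite{Perret}, Serre \cite{Serre}]\label{thm:bound}
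One has
\[
\#P(\FF_q)\leq\Big(q+1+\frac{M_1(P)}{g-1}\Big)^{g-1}\leq (q+1+m)^{g-1}.
\]
\end{thm}

Let $\Prym_q(g)$ be the maximum of $\#P(\FF_q)$ over all such covers. Aubry and Haloui \cite{AH} introduced this number and computed it for Prym surfaces. Markushevich and Roulleau \cite[Section 5]{MR} observed that the Fermat and Klein cubic threefolds give equality in Theorem \ref{thm:bound} for $g=6$, when $q$ is a square and $p$ lies in certain residue classes modulo $3$ or $11$.

Our first result treats all large genera and all odd primes.

\begin{thm}\label{thm:large}
For every odd prime $p$ there is an integer $g_0(p)$ with the following property. For every $g\geq g_0(p)$, some smooth curve of genus $g$ over $\overline\FF_p$ has a connected \'etale double cover with supersingular Prym variety. Moreover, there is an even integer $e=e(p,g)$ such that
\[
\Prym_q(g)=(q+1+2\sqrt q)^{g-1}
\]
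for every power $q$ of $p^e$.
\end{thm}

The second result concerns the genus considered in \cite{MR}, over arbitrary fields of odd characteristic, prime fields included.

\begin{thm}\label{thm:six}
There are absolute constants $q_0$ and $D_0$ such that the following holds for every odd prime power $q\geq q_0$.
\begin{enumerate}
\item[a)] There is a five-dimensional Prym variety over $\FF_q$ with Weil polynomial $(T^2+tT+q)^5$, for some integer $t\geq m-12$. In particular,
\[
(q+1+m-12)^5\leq \Prym_q(6)\leq (q+1+m)^5 .
\]
\item[b)] Suppose that $p\nmid m$, that $4q-m^2>D_0$, and that
\[
m\equiv\pm(q+1)\pmod 3,\qquad m\not\equiv q-1\pmod 4.
\]
Then $\Prym_q(6)=(q+1+m)^5$.
\item[c)] The same equality holds if $q$ is a square and $p\geq5$.
\end{enumerate}
\end{thm}

Thus, in odd characteristic, the Prym version of Serre's question has a positive answer for $g=6$. The cases $g\leq5$ follow easily from Serre's results (Remark \ref{rem:small}). For cubic threefolds themselves we obtain an analogue of the theorem of Lauter and Serre \cite{Lauter} on curves of genus $3$.

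\begin{thm}\label{thm:cubic}
For every odd prime power $q\geq q_0$ there is a smooth cubic threefold $X$ over $\FF_q$ with
\[
\big|\#X(\FF_q)-(1+q+q^2+q^3)\big|\geq 5q(m-12).
\]
\end{thm}

The left-hand side is at most $5qm$ for every smooth cubic threefold.

Several ingredients are due to others. Roulleau \cite{Roulleau} and van Geemen and Yamauchi \cite{GY} studied a pencil of cubic threefolds with icosahedral symmetry whose intermediate Jacobians are isogenous to fifth powers of elliptic curves. That phenomenon is the idea behind Theorem \ref{thm:six}. We need it over the ground field and in every odd characteristic, so we prove it directly for an explicit family, by a count of the kind made by Carlitz \cite{Carlitz} for Markoff surfaces. The Prym varieties of Theorem \ref{thm:large} are products of two hyperelliptic Jacobians, as in Mumford \cite[\S7]{Mumford}. The two supersingularity criteria that we use are known \cite{TS,Tafazolian}. The point added here is that the genera they provide have every large integer as the sum of two of them.

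These results have clear limits. For Jacobians, the analogue of Theorem \ref{thm:large} holds in characteristic $2$ by van der Geer and van der Vlugt \cite{GV}; our method does not give it in odd characteristic. In Theorem \ref{thm:cubic} we do not control the sign. We also prove nothing about the two harder topics discussed in \cite{MR}, namely rationality and the Chai--Oort question over $\overline\FF_p$.

Section 2 collects the known results that we use. Section 3 constructs the cubic threefolds and counts their points. Theorems \ref{thm:six} and \ref{thm:cubic} are proved in Section 4, and Theorem \ref{thm:large} in Section 5.

\section{Preliminaries.}

\subsection{Point counts}

For a variety $Y$ over $\FF_q$, put $N_r(Y)=\#Y(\FF_{q^r})$. For an abelian variety $A$, let $M_r(A)$ be minus the trace of the $q^r$-Frobenius. The numbers $M_r(A)$ determine the Weil polynomial of $A$. For a Prym variety one has $M_r(P)=N_r(C')-N_r(C)$. For a cubic threefold $X$, put
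\[
M_r(X)=q^{-r}\big(N_r(X)-1-q^r-q^{2r}-q^{3r}\big).
\]

Twisting $C'$ by its covering involution over $\FF_{q^2}/\FF_q$ gives another \'etale double cover of $C$. Its Prym variety is the quadratic twist of $P$, so that $M_r(P)$ is multiplied by $(-1)^r$.

Let $\chi$ be the quadratic character of $\FF_q$, with $\chi(0)=0$. For a binary form $F$ of even degree, put
\[
S(F)=\sum_{(u:v)\in\PP^1(\FF_q)}\chi\big(F(u,v)\big).
\]
If $F$ is separable, the smooth curve $y^2=F(u,v)$ has $q+1+S(F)$ rational points. We shall use the standard formula
\begin{equation}\label{eq:quad}
\sum_{z\in\FF_q}\chi\big((z+\alpha)(z+\beta)\big)=
\begin{cases}q-1&\text{if }\alpha=\beta,\\ -1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Elliptic curves}

Let $t$ be an integer prime to $p$ with $t^2<4q$, and let $\pi$ be a root of $T^2-tT+q$. Let $\mathcal O$ be an order of $\QQ(\pi)$ containing $\pi$. By Deuring and Waterhouse \cite[Chapter 4]{Waterhouse}, there are elliptic curves over $\FF_q$ with trace $t$ and endomorphism ring $\mathcal O$, and the number of their $j$-invariants is the class number of $\mathcal O$.

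By Heilbronn's theorem, class numbers of imaginary quadratic orders tend to infinity. We fix $D_0>0$ such that every order of discriminant less than $-D_0/4$ has class number at least $3$.

\begin{lem}\label{lem:ell}
Suppose that $p\nmid t$, that $4q-t^2>D_0$, and that $q+1-t\not\equiv2\pmod4$. Then the elliptic curves over $\FF_q$ with trace $t$ and square discriminant have at least three different $j$-invariants.
\end{lem}

\begin{proof}
If $q+1-t$ is odd, take $\mathcal O=\ZZ[\pi]$. The $2$-division cubic is irreducible over $\FF_q$, so its discriminant is a square. If $4$ divides $q+1-t$, then $(\pi-1)/2$ is an algebraic integer, and we take $\mathcal O=\ZZ[(\pi-1)/2]$. This order has discriminant $(t^2-4q)/4$. All the $2$-torsion of the corresponding curves is rational, so their discriminants are again squares.
\end{proof}

\subsection{Cubic threefolds}

Let $X$ be a smooth cubic threefold over a field of characteristic different from $2$. Projection from a line $L\subset X$ makes the blow-up of $X$ along $L$ a conic bundle over $\PP^2$, with a quintic discriminant curve. The lines of $X$ form a smooth, geometrically irreducible surface, and those with smooth discriminant form a dense open subset of it \cite[\S1]{Murre}.

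\begin{lem}\label{lem:prym}
There is an absolute constant $q_1$ such that, for every odd $q\geq q_1$ and every smooth cubic threefold $X$ over $\FF_q$, there is a five-dimensional Prym variety $P$ over $\FF_q$ with $M_r(P)=M_r(X)$ for all $r$.
\end{lem}

\begin{proof}
The pairs $(X,L)$ with smooth discriminant form a scheme of finite type over the space of smooth cubics over $\ZZ[1/2]$. Its fibres are geometrically irreducible surfaces. The Lang--Weil estimate \cite{LW} is uniform in such a family. Hence, for $q$ larger than an absolute constant, every $X$ contains such a line defined over $\FF_q$.

The discriminant $C$ is then a smooth plane quintic, of genus $6$. Every singular fibre consists of two distinct lines, and these lines define an \'etale double cover $C'\to C$. A fibre has $q+1$ rational points if it is smooth, $2q+1$ if it is a pair of rational lines, and $1$ otherwise. Counting the points of the blow-up gives
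\[
N_1(X)+q(q+1)=(q+1)(q^2+q+1)+q\big(N_1(C')-N_1(C)\big).
\]
The same count applies over every extension, so $M_r(X)=N_r(C')-N_r(C)$. Since $M_r(X)=O(q^{r/2})$, the curve $C'$ is geometrically connected.
\end{proof}

\section{A family of cubics over $\ZZ[1/2]$}

We begin with a larger class of cubics, whose points are easy to count.

\begin{prop}\label{prop:count}
Let $l_1,l_2,l_3$ be linear forms and $f,h$ cubic forms in $u,v$ over $\FF_q$. Suppose that $h-f=l_1l_2l_3$ and that $fh$ is separable. Then the cubic threefold
\[
X:\quad l_1x_1^2+l_2x_2^2+l_3x_3^2-2x_1x_2x_3=h(u,v)
\]
is smooth, and
\[
M_1(X)=S(fh)+S(fl_1)+S(fl_2)+S(fl_3).
\]
\end{prop}

\begin{proof}
The forms $l_i$ are nonzero, since $f\neq h$. At a singular point one has
\[
l_1x_1=x_2x_3,\qquad l_2x_2=x_1x_3,\qquad l_3x_3=x_1x_2,\qquad \sum x_i^2\,dl_i=dh .
\]
If $u=v=0$, exactly one $x_i$ is nonzero, and the last equation fails. Suppose that $(u,v)\neq(0,0)$. If all the $x_i$ vanish, then $(u:v)$ is a multiple root of $h$. If only $x_i$ is nonzero, then $l_i=h=0$, so $(u:v)$ is a common root of $f$ and $h$. Otherwise all the $x_i$ are nonzero, and $l_ix_i^2=x_1x_2x_3=l_1l_2l_3$ for each $i$. The equation of $X$ and the last equation above then read $f=0$ and $df=0$. Each case contradicts the separability of $fh$, so $X$ is smooth.

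The plane $u=v=0$ meets $X$ in a triangle, which has $3q$ rational points. Now fix a representative $(u,v)$ of a point of $\PP^1(\FF_q)$, and regard $l_i,f,h$ as elements of $\FF_q$. Let $\nu$ be the number of $l_i$ that vanish. We claim that the number of solutions $(x_1,x_2,x_3)$ is
\begin{equation}\label{eq:fibre}
q^2+1+q\Big(\chi(fh)+\sum_{i=1}^3\chi(fl_i)-\nu\Big).
\end{equation}
Note that $f=h\neq0$ when $\nu>0$. If $\nu=3$, there are $(q-1)^2$ solutions, which agrees with \eqref{eq:fibre}.

Otherwise we may assume that $l_1\neq0$. Solve for $x_1$, and put $Y=x_2^2-l_1l_3$ and $Z=x_3^2-l_1l_2$. The number of solutions becomes
\[
q^2+\sum_{Y,Z\in\FF_q}\big(1+\chi(Y+l_1l_3)\big)\big(1+\chi(Z+l_1l_2)\big)\,\chi(YZ+l_1f).
\]
Expand the product into four sums. Since $\sum_Z\chi(YZ+l_1f)=0$ for $Y\neq0$, and symmetrically, the first three are $q\chi(fl_1)$, $q\chi(fl_3)$ and $q\chi(fl_2)$. Applying \eqref{eq:quad} to the sum over $Z$, we find that the fourth is
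\[
-\sum_{Y}\chi\big(Y(Y+l_1l_3)\big)+q\sum_{Y:\ l_2Y=f}\chi\big(Y(Y+l_1l_3)\big).
\]
The first term is $1$ if $l_3\neq0$, and $1-q$ if $l_3=0$. The second is $q\chi(fh)$ if $l_2\neq0$, and $0=q\chi(fh)-q$ if $l_2=0$. This proves \eqref{eq:fibre}.

Finally, sum \eqref{eq:fibre} over $\PP^1(\FF_q)$. The numbers $\nu$ add up to $3$, so their contribution cancels that of the triangle.
\end{proof}

We now choose the forms so that the four sums are governed by one elliptic curve. The substitution
\[
\sigma(u,v)=\Big(\frac{3v-u}{2},\,-\frac{u+v}{2}\Big)
\]
has order $3$. It fixes the coprime cubic forms
\[
a=u(u^2-9v^2),\qquad b=v(u^2-v^2).
\]
For a parameter $s$, consider the linear forms
\[
l_1=u-sv,\qquad l_2=\frac{(s-1)u+(s+3)v}{2},\qquad l_3=\frac{(s-3)v-(s+1)u}{2},
\]
which $\sigma$ permutes cyclically. Multiplying out gives
\[
4\,l_1l_2l_3=(1-s^2)a+s(s^2-9)b .
\]
Hence $h-f=l_1l_2l_3$ for
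\[
f=\frac{s^2-5}{4}(a-sb),\qquad h=-(a+sb).
\]
Let $X_s$ be the corresponding cubic threefold. Let $E_s$ be the curve $y^2=R_s(x)$, where
\[
R_s(x)=x(x-9)^2-s^2(x-1)^2=(x+3)^3-(s^2+27)(x-1)^2 .
\]

\begin{thm}\label{thm:family}
Let $s\in\FF_q$ satisfy $s(s^2+27)(s^2-5)\neq0$. Then $X_s$ is smooth and $E_s$ is an elliptic curve. If $E$ is the quadratic twist of $E_s$ by $5-s^2$, then
\[
M_r(X_s)=5M_r(E)\qquad\text{for all }r\geq1.
\]
\end{thm}

\begin{proof}
The forms $a\pm sb$ are coprime, and each has discriminant $4(s^2+27)^2$. So $fh$ is separable, and Proposition \ref{prop:count} applies. Since
\[
(a^2-s^2b^2)(u,1)=R_s(u^2),
\]
the polynomial $R_s$ is separable too. It suffices to treat $r=1$, as the argument applies over every extension.

The M\"obius substitution $x=(9u-s)/(u-s)$ gives
\[
R_s(x)=-\frac{64s^2\,(a-sb)(u,1)}{(u-s)^3}.
\]
Therefore $S\big((a-sb)l_1\big)=\chi(-1)M_1(E_s)$. As $\sigma$ fixes $f$ and permutes the $l_i$, we obtain
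\[
S(fl_i)=\chi(5-s^2)M_1(E_s)\qquad(i=1,2,3).
\]

Next consider the genus $2$ curve $B:\ y^2=a^2-s^2b^2$. The substitutions $\sigma$ and $\tau(u,v)=(-u,v)$ act on $B$, both fixing $y$. They satisfy $\tau\sigma\tau=\sigma^{-1}$, and so define an action of $\mathfrak S_3$ over $\FF_q$. The quotient $B/\langle\sigma\rangle$ is a conic, with coordinates $a,b,y$. Hence
\[
H^1(\overline B,\QQ_2)=V\otimes W,
\]
where $V$ is the irreducible two-dimensional representation of $\mathfrak S_3$ and Frobenius acts through $W$. The invariants of $\tau$ form one copy of $W$, and $B/\langle\tau\rangle=E_s$. Thus $S(a^2-s^2b^2)=2M_1(E_s)$, and
\[
S(fh)=2\chi(5-s^2)M_1(E_s).
\]
Adding the four sums gives $M_1(X_s)=5\chi(5-s^2)M_1(E_s)=5M_1(E)$.
\end{proof}

\section{From elliptic curves to five-dimensional Prym varieties}

We first determine which elliptic curves occur in Theorem \ref{thm:family}. An elliptic curve $E$ over $\FF_q$ with a rational point of order $3$ has an equation
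\[
y^2=x^3+(\alpha x+\beta)^2,
\]
in which the point is $(0,\beta)$. The cubic on the right has discriminant $\Delta=\beta^3(4\alpha^3-27\beta)$. Suppose that $j(E)\neq0$, so that $\alpha\neq0$. The substitution $x=-\beta(z+3)/(4\alpha)$ turns the equation into
\begin{equation}\label{eq:normal}
y^2=-\frac{\beta^3}{64\alpha^3}\Big((z+3)^3-\big(27+\Delta/\beta^{4}\big)(z-1)^2\Big).
\end{equation}
Suppose also that $\Delta$ is a square, and write $\Delta/\beta^4=s^2$. Then $s\neq0$ and $s^2+27=4\alpha^3/\beta\neq0$, and $E$ is a quadratic twist of $E_s$. Note that $s^2$ determines $E$, together with its chosen subgroup of order $3$, over $\overline\FF_p$.

\begin{prop}\label{prop:trace}
Let $t$ be an integer such that
\[
p\nmid t,\qquad 4q-t^2>D_0,\qquad 3\mid q+1-t,\qquad q+1-t\not\equiv2\pmod4 .
\]
Then there are a smooth cubic threefold $X$ and an elliptic curve $E'$ of trace $\pm t$ over $\FF_q$ such that $M_r(X)=5M_r(E')$ for all $r$. If $q\geq q_1$, then both $(T^2+tT+q)^5$ and $(T^2-tT+q)^5$ are Weil polynomials of Prym varieties over $\FF_q$.
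\end{prop}

\begin{proof}
The condition $s^2=5$ corresponds to a single $j$-invariant. By Lemma \ref{lem:ell}, we can choose a curve $E$ of trace $t$ and square discriminant whose $j$-invariant is neither this value nor $0$. It has a rational point of order $3$. By \eqref{eq:normal}, it is a quadratic twist of some $E_s$ with $s(s^2+27)(s^2-5)\neq0$. Theorem \ref{thm:family} now gives the first assertion. The second follows from Lemma \ref{lem:prym}, after twisting the double cover if necessary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:six} and \ref{thm:cubic}]
Choose $q_0\geq q_1$ so that $m>12$ and $2m-1>D_0$ for all $q\geq q_0$.

Among $m-12,\dots,m-1$ there are two odd integers congruent to $q+1$ modulo $3$. They differ by $6$, so one of them is prime to $p$ if $p\geq5$. If $p=3$, both are. Let $t$ be such an integer. Then $q+1-t$ is odd, and
\[
4q-t^2\geq m^2-(m-1)^2>D_0 .
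\]
Proposition \ref{prop:trace} gives Theorem \ref{thm:cubic} and, with Theorem \ref{thm:bound}, part a) of Theorem \ref{thm:six}.

Under the hypotheses of b), one of $t=m$ and $t=-m$ satisfies the conditions of Proposition \ref{prop:trace}. We obtain a Prym variety with $(q+1+m)^5$ points, and this is the maximum by Theorem \ref{thm:bound}.

For c), it is enough to find a smooth cubic $X$ over $\FF_{p^2}$ such that $M_r(X)=-10(\varepsilon p)^r$ for all $r$, with $\varepsilon=\pm1$. We then extend scalars to $\FF_q$, apply Lemma \ref{lem:prym}, and twist the cover so that all Frobenius eigenvalues are $-\sqrt q$.

If $p\equiv2\pmod3$, we take the Fermat cubic, as in \cite{MR}; its Weil polynomial over $\FF_p$ is $(T^2+p)^5$ by \cite[Proposition 4.12]{DLR}. Let $p\equiv1\pmod3$, and let $E$ be an elliptic curve over $\FF_{p^2}$ whose Frobenius is multiplication by $p$ \cite[Theorem 4.1]{Waterhouse}. All the $6$-torsion of $E$ is rational, so its discriminant is a square. Also $j(E)\neq0$, because curves with $j=0$ are ordinary for these primes. Hence $\mathrm{Aut}(\overline E)/\{\pm1\}$ has order at most $2$, and the four subgroups of order $3$ give at least two values of $s^2$ in \eqref{eq:normal}. One of these is different from $5$, and Theorem \ref{thm:family} provides $X$.
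\end{proof}

\begin{rem}
The primes $q$ satisfying the hypotheses of b) have density $3/8$. Indeed, by Vinogradov's theorem, $\sqrt q/6$ is equidistributed modulo $1$ as $q$ runs over the primes of a reduced class modulo $12$. So $m$ is equidistributed modulo $12$ on each such class. The condition modulo $4$ holds with frequency $3/4$. The condition modulo $3$ holds with frequency $2/3$ if $q\equiv1$, and $1/3$ if $q\equiv2\pmod3$. The other two conditions exclude a set of density zero.
\end{rem}

\section{Prym varieties of large dimension with maximal number of points}

Fix an odd prime $p$. We shall write every large integer as the sum of the genera of two supersingular hyperelliptic curves.

\begin{defn}
An integer $k\geq1$ is \emph{admissible} if, for some $r\geq1$,
\[
\text{(i)}\quad p^r\equiv-1\pmod{2k+1}\qquad\text{or}\qquad
\text{(ii)}\quad p^r\equiv1+2k\pmod{4k}.
\]
\end{defn}

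The following lemma is known \cite{TS,Tafazolian}; we include a short proof.

\begin{lem}\label{lem:ss}
If $k$ is admissible, there is a separable binary form $F$ of degree $2k+2$ over $\FF_p$ such that the genus $k$ curve $y^2=F$ is supersingular.
\end{lem}

\begin{proof}
In case (i), take $y^2=x^{2k+1}-1$ and $\gamma(x,y)=(\zeta x,y)$, with $\zeta$ of order $2k+1$. In case (ii), take $y^2=x(x^{2k}-1)$ and $\gamma(x,y)=(\zeta^2x,\zeta y)$, with $\zeta$ of order $4k$. The congruences ensure that these orders are prime to $p$.

Let $J$ be the Jacobian, and let $V$ be its $2$-adic Tate module tensored with $\overline\QQ_2$. The curve and $\gamma$ lift to characteristic zero. The forms $x^i\,dx/y$ with $0\leq i<k$, together with their complex conjugates, show that $\gamma$ has simple eigenvalues on $V$.

We claim that there is an isogeny $\psi$ of $\overline J$ with $\psi\gamma=\gamma^{-1}\psi$. The $p$-Frobenius $\phi$ satisfies $\phi\gamma=\gamma^p\phi$, so in case (i) we take $\psi=\phi^r$. In case (ii), the automorphism
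\[
\iota(x,y)=\big(1/x,\ \sqrt{-1}\,y/x^{k+1}\big)
\]
satisfies $\iota\gamma=\gamma^{2k-1}\iota$. Since $(2k-1)(2k+1)\equiv-1\pmod{4k}$, we can take $\psi=\iota\phi^r$.

Let $\FF_Q$ be a field of definition of $\gamma$ and $\psi$. Its Frobenius acts on each eigenline $V_\xi$ of $\gamma$ by a scalar $\omega_\xi$. As $\psi$ maps $V_\xi$ onto $V_{\xi^{-1}}$, we have $\omega_\xi=\omega_{\xi^{-1}}$. The Weil pairing gives $\omega_\xi\omega_{\xi^{-1}}=Q$. Hence $\omega_\xi^2=Q$ for all $\xi$, and $J$ is supersingular.
\end{proof}

Condition (ii) is a weak one when $k$ is divisible by a large power of $2$. Let $2^c$ be the exact power of $2$ dividing $p^2-1$.

\begin{lem}\label{lem:two}
Let $K>2^c$ be a power of $2$. Let $w\geq1$ be prime to $2p$, with no prime factor congruent to $1$ modulo $K/2^{c-1}$. Then $Kw/4$ is admissible.
\end{lem}

\begin{proof}
Let $r$ be the product of $K/2^c$ and the odd part of $\varphi(w)$. By the hypothesis on $w$, the exponent of $(\ZZ/w)^\times$ divides $r$, so $p^r\equiv1\pmod w$. For even $r$ one has $v_2(p^r-1)=c+v_2(r)-1$, so $p^r\equiv1+K/2\pmod K$. Together these give $p^r\equiv1+Kw/2\pmod{Kw}$, which is condition (ii).
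\end{proof}

The second summand will come from a prime in an arithmetic progression.

\begin{lem}\label{lem:class}
Let $n$ be an integer and $K\geq16$ a power of $2$. There are a reduced residue class modulo $pK$ and a function $k(\ell)$, chosen among
\[
\frac{\ell-1}{2},\qquad \frac{7\ell-1}{2},\qquad \ell,\qquad 11\ell,
\]
with the following property. For every prime $\ell>11$ in the class, $k(\ell)$ is admissible and $4\big(n-k(\ell)\big)/K$ is an integer prime to $2p$.
\end{lem}

\begin{proof}
The last requirement means that
\[
k(\ell)\equiv n-K/4\pmod{K/2},\qquad k(\ell)\not\equiv n\pmod p .
\]
First try $k(\ell)=(\ell-1)/2$, with $\ell\equiv2n+1-K/2\pmod K$. This integer satisfies (i) whenever $p$ is a non-residue modulo $\ell$. The class of $\ell$ modulo $4$ is fixed, so by quadratic reciprocity this happens for $(p-1)/2$ nonzero classes of $\ell$ modulo $p$. We need one of them to differ from $2n+1$, which is possible if $p\geq5$. For $p=3$, the non-residue condition is $\ell\equiv5$ or $7\pmod{12}$, and the choice fails only if $n\equiv2$ or $3\pmod6$.

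Let $p=3$ and $n\equiv2\pmod6$. Take $k(\ell)=(7\ell-1)/2$, with
\[
7\ell\equiv2n+1-K/2\pmod K,\qquad \ell\equiv1\pmod3 .
\]
Then $\ell\equiv7\pmod{12}$. For $r=3(\ell-1)/2$ we have $3^r\equiv-1\pmod{7\ell}$, which is (i). Also $k(\ell)\equiv0\not\equiv n\pmod3$.

Let $p=3$ and $n\equiv3\pmod6$. Take $k(\ell)=\ell$ if $n\equiv3\pmod4$, and $k(\ell)=11\ell$ if $n\equiv1\pmod4$. Impose
\[
k(\ell)\equiv n-K/4\pmod K,\qquad \ell\equiv2\pmod3 .
\]
Then $\ell\equiv11\pmod{12}$. For the odd integer $r=5(\ell-1)/2$ we have $3^r\equiv1\pmod{11\ell}$ and $3^r\equiv3\pmod4$, which gives (ii). Also $k(\ell)\not\equiv0\equiv n\pmod3$.
\end{proof}

\begin{prop}\label{prop:sum}
Every sufficiently large integer $n$ is the sum of two admissible integers.
\end{prop}

\begin{proof}
Let $K$ be the power of $2$ with $(\log n)^3<K\leq2(\log n)^3$, and apply Lemma \ref{lem:class}. By the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK}, the number of primes $11<\ell\leq n/12$ in the chosen class is
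\[
\gg_p\frac{n}{K\log n}.
\]
For each of them $k(\ell)<n$, and $w=4\big(n-k(\ell)\big)/K$ is a positive integer prime to $2p$, with $w\leq4n/K$. Different primes give different values of $w$.

Put $K'=K/2^{c-1}$. The number of positive integers $w\leq4n/K$ having a prime factor congruent to $1$ modulo $K'$ is at most
\[
\sum_{1\leq j\leq n}\frac{4n}{K(jK'+1)}\ \ll_p\ \frac{n\log n}{K^2}\ \leq\ \frac{n}{K(\log n)^2}.
\]
For large $n$ this is smaller than the number of our primes. So some $\ell$ gives a value of $w$ with no such factor. By Lemma \ref{lem:two}, the integer $n-k(\ell)=Kw/4$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For large $g$, Proposition \ref{prop:sum} gives $g-1=k_1+k_2$ with $k_1$ and $k_2$ admissible. Let $H_i:\ y^2=F_i$ be the supersingular curve of genus $k_i$ given by Lemma \ref{lem:ss}. After a linear change of variables in $F_2$ over $\overline\FF_p$, the forms $F_1$ and $F_2$ are coprime.

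The curve $C:\ y^2=F_1F_2$ is then smooth, of genus $k_1+k_2+1=g$. The fibre product $C'=H_1\times_{\PP^1}H_2$ is smooth and connected, with group $(\ZZ/2)^2$ over $\PP^1$ and intermediate quotients $H_1$, $H_2$ and $C$. The cover $C'\to C$ is \'etale, because the branch loci of $H_1$ and $H_2$ are disjoint. Decomposing $H^1(C')$ under $(\ZZ/2)^2$ shows that its Prym variety $P$ is isogenous to $J(H_1)\times J(H_2)$. Hence $P$ is supersingular.

Choose an even $e$ such that the cover is defined over $\FF_{p^e}$ and all Frobenius eigenvalues of $P$ over this field equal $p^{e/2}$. Let $q$ be a power of $p^e$. The quadratic twist of the cover over $\FF_q$ has a Prym variety all of whose Frobenius eigenvalues are $-\sqrt q$. It has $(q+1+2\sqrt q)^{g-1}$ rational points, and this is the maximum by Theorem \ref{thm:bound}.
\end{proof}

\begin{rem}\label{rem:small}
For $g\leq5$, write $g-1=k_1+k_2$ with $0\leq k_i\leq2$. Curves of genus at most $2$ exist over every $\FF_q$ at a bounded distance from Weil's upper bound \cite{Serre}. For large odd $q$, an element of $\mathrm{PGL}_2(\FF_q)$ makes the branch loci of two such curves disjoint. The construction above then gives a Prym variety with $M_1(P)=(g-1)m-O(1)$. The genus $g=6$ of Theorem \ref{thm:six} is the first one that this argument does not reach.
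\end{rem}

\end{document}
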